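\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{A\arabic{condition}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathscr B}
\newcommand{\one}{\mathbf 1}
\newcommand{\cone}{\mathbb R^d_+\setminus\{0\}}
\newcommand{\nb}[1]{\|#1\|_{\mathscr B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Coefficients of products of positive random matrices]
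{A short proof of the Edgeworth expansion and large deviations
for the coefficients of products of positive random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of independent and identically distributed
positive matrices satisfying a condition of Furstenberg--Kesten type.
Xiao, Grama and Liu obtained a first-order Edgeworth expansion for
$\log\langle f,G_nv\rangle$ under a third moment condition, together with exact
upper and lower large deviation asymptotics. We give a short, self-contained proof
of both theorems. Three Poisson equations produce an eigenfunction of the Fourier
operator up to an error $o(t^3)$, and one telescoping sum then describes the powers
of this operator. Neither quasi-compactness nor spectral perturbation theory is
used. Beyond basic analysis, we quote only Esseen's smoothing inequality.
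\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and objectives}

Fix $d\ge2$. For a vector or a matrix, $\|\cdot\|$ is the sum of the absolute values
of the entries. Put $\cS=\{v\in\R^d_+:\|v\|=1\}$ and $\one=(1,\dots,1)^{\rm T}$.
Let $g=g_1,g_2,\dots$ be independent positive $d\times d$ matrices with law $\mu$,
let $G_n=g_n\cdots g_1$, and write $g\cdot v=gv/\|gv\|$ for $v\in\cone$.
We use the condition of Furstenberg and Kesten \cite{FK60} and its weaker,
columnwise form.

\begin{condition}\label{A1}
For some $\varkappa>1$, almost surely $0<g^{i,j}\le\varkappa g^{k,l}$ for all $i,j,k,l$.
\end{condition}

\begin{condition}\label{A2}
For some $\varkappa>1$, almost surely $0<g^{i,j}\le\varkappa g^{k,j}$ for all $i,j,k$.
\end{condition}

The law of large numbers and the central limit theorem for
$\log\langle f,G_nv\rangle$ go back to \cite{FK60}; see also Hennion \cite{Hen97}.
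For the norm $\|G_nv\|$, Edgeworth expansions and exact large deviations were proved
under exponential moments in \cite{BM16,XGL20,XGL22}.
Xiao, Grama and Liu \cite[Theorems 1.1 and 1.3]{XGL} then treated the coefficients.
Their Edgeworth expansion needs only a third moment, and their lower large
deviations are not restricted to a neighbourhood of the Lyapunov exponent.

These refinements rest on the spectral method of Nagaev \cite{Nag57} and
Le Page \cite{LeP82}, whose general form is developed in \cite{HH01,HP10,FL21}.
Hafouta's recent expansions for inhomogeneous products \cite{Haf26} use a
sequential version of it. Blocking arguments \cite{CDM23} and Stein's method
\cite{CSXZ26} avoid spectral theory, but those papers give Berry--Esseen bounds
and do not identify the term of order $n^{-1/2}$.

Our objective is to derive both theorems of \cite{XGL} from one elementary estimate,
Proposition \ref{P:main}. No result on random matrices or Markov chains is assumed.
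In particular, all the objects in the statements below are constructed in the
course of the proof.

\subsection{Edgeworth expansion}

Under \ref{A2}, the Markov chain $(G_n\cdot v)$ has a unique stationary law $\nu$
on $\cS$. The non-arithmeticity condition is the following.

\begin{condition}\label{A3}
There are no $t\ne0$, $\theta\in\R$ and continuous function $w$ of modulus one on
$\supp\nu$ such that $\|gx\|^{it}w(g\cdot x)=e^{i\theta}w(x)$ for
$\mu\otimes\nu$-almost every $(g,x)$.
\end{condition}

Let $\lambda=\int\E\log\|gx\|\,\nu(dx)$ be the Lyapunov exponent, and set
\begin{align*}
\sigma^2&=\lim_{n\to\infty}\frac1n\int\E(\log\|G_nx\|-n\lambda)^2\,\nu(dx),
& b(v)&=\lim_{n\to\infty}\E(\log\|G_nv\|-n\lambda),\\
m_3&=\lim_{n\to\infty}\frac1n\int\E(\log\|G_nx\|-n\lambda)^3\,\nu(dx),
& d(f)&=\int\log\langle f,x\rangle\,\nu(dx).
\end{align*}
We write $\Phi$ and $\phi$ for the standard normal distribution function and density.

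\begin{theorem}[{\cite[Theorem 1.1]{XGL}}]\label{T:E}
Suppose that \ref{A2} and \ref{A3} hold and that $\E|\log\|g\||^3<\infty$.
Then $\sigma^2\in(0,\infty)$, $m_3\in\R$ and $b(v)\in[-\infty,\infty)$ exist.
Let $K,K'\subset\cone$ be compact, with $b$ finite on $K'$.
Then, uniformly in $f\in K$, $v\in K'$ and $y\in\R$,
\begin{multline}\label{e:edge}
\PP\Big(\frac{\log\langle f,G_nv\rangle-n\lambda}{\sigma\sqrt n}\le y\Big)\\
=\Phi(y)+\frac{m_3}{6\sigma^3\sqrt n}(1-y^2)\phi(y)
-\frac{b(v)+d(f)}{\sigma\sqrt n}\phi(y)+o\Big(\frac1{\sqrt n}\Big).
\end{multline}
\end{theorem}

In \cite{XGL} it is also assumed that $0$ lies outside the closed semigroup
$\Gamma_\mu$ generated by $\supp\mu$. We do not need this.

\begin{remark}
We have made the statement in \cite{XGL} precise at two points where it cannot be
taken literally.

(a) The definition of arithmeticity printed there asks for the identity in \ref{A3},
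with a single $\theta$, for all $g\in\Gamma_\mu$. Comparing $g$ with $g^2$ then
forces $e^{i\theta}=1$, so shifted lattices are not excluded. For example, take
$g=e^Z\one\one^{\rm T}/d$ with $Z$ uniform on $\{\sqrt2,1+\sqrt2\}$. This law is
non-arithmetic in the printed sense, but $\log\|G_nv\|-n\sqrt2$ is binomial for
$v\in\cS$, and \eqref{e:edge} fails. One has to read $\supp\mu$ for $\Gamma_\mu$.
So read, the condition of \cite{XGL} implies \ref{A3}, by continuity.

(b) Formula \eqref{e:edge} presupposes that $b(v)$ is finite. By \eqref{e:b} below,
this means $\E\log\|gv\|>-\infty$. It is automatic under \ref{A1}, and also when $v$
has positive coordinates, but not otherwise. Indeed, let $d=2$ and let both rows of
$g$ equal $(\eta,Z)$, where $Z$ is uniform on $[1,2]$ and $\eta\in(0,1)$ is
independent of $Z$ with $\E\log\eta=-\infty$. All the other hypotheses hold, yet
$b((1,0))=-\infty$. Theorem \ref{T:E} covers every compact set on which
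\eqref{e:edge} has a meaning.
\end{remark}

\subsection{Upper and lower large deviations}

Let $I_\mu=\{s\in\R:\E\|g\|^s<\infty\}$, with interior $I_\mu^\circ$. For $s\in I_\mu$
and $q\in\R$ put
\[
\kappa(s)=\lim_{n\to\infty}(\E\|G_n\|^s)^{1/n},\qquad \Lambda=\log\kappa,\qquad
\Lambda^*(q)=\sup_{s\in I_\mu}(sq-\Lambda(s)).
\]
For the values of $s$ considered below, the operator
$P_s\varphi(v)=\E[\|gv\|^s\varphi(g\cdot v)]$ has, for the eigenvalue $\kappa(s)$,
a unique probability eigenmeasure $\nu_s$ on $\cS$ and a positive continuous
eigenfunction $r_s$, unique up to a factor. We extend $r_s$ to $\cone$ by homogeneity
of degree $s$. Let $\|\varphi\|_\gamma$ be the sum of the supremum norm of
$\varphi:\cS\to\mathbb C$ and its $\gamma$-H\"older constant for the distance
\[
\mathbf d(x,y)=\frac{1-m(x,y)m(y,x)}{1+m(x,y)m(y,x)},\qquad
m(x,y)=\sup\{c\ge0:cy\le x\}.
\]
Inequalities between vectors are meant coordinatewise.

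\begin{theorem}[{\cite[Theorem 1.3]{XGL}}]\label{T:LD}
Let $J\subset I_\mu^\circ$ and $K\subset\cone$ be compact, and let $0<\gamma\le1$.
Suppose that \ref{A3} holds, and that either $J\subset(0,\infty)$ and \ref{A2} holds,
or $J\subset(-\infty,0)$ and \ref{A1} holds. Then $q=\Lambda'(s)$ and
$\sigma_s^2=\Lambda''(s)>0$ exist for $s\in J$. Uniformly in $s\in J$, $f,v\in K$ and
$\varphi$ with $\|\varphi\|_\gamma<\infty$,
\begin{multline}\label{e:ld}
\E\big[\varphi(G_n\cdot v);\ s(\log\langle f,G_nv\rangle-nq)\ge0\big]\\
=\frac{r_s(v)}{\nu_s(r_s)}\,\frac{e^{-n\Lambda^*(q)}}{|s|\sigma_s\sqrt{2\pi n}}
\Big[\int\varphi(x)\langle f,x\rangle^s\,\nu_s(dx)+\|\varphi\|_\gamma\,o(1)\Big].
\end{multline}
\end{theorem}

This is the upper tail when $s>0$ and the lower tail when $s<0$. The restriction
$\gamma\le\min_{s\in J}|s|$ made in \cite{XGL} is not needed.

\subsection{Method of proof}

The proof of \eqref{e:edge} in \cite{XGL} starts from a spectral decomposition of the
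Fourier operator, quoted from \cite{HH08}. It carries this decomposition over to the
cocycle $\log(\langle f,gv\rangle/\langle f,v\rangle)$, and returns to the
coefficients by integrating an Edgeworth expansion over $g_1$. The proof of
\eqref{e:ld} uses the Schauder--Tychonoff and Ionescu-Tulcea--Marinescu theorems,
analytic perturbation theory, a second Edgeworth expansion modelled on \cite{XGL22},
and the large deviation theorem of \cite{XGL20}.

We keep the Fourier operator but never study its spectrum. The eigenvalue equation
is solved only to third order, and the defect is summed by telescoping. The resulting
inequality is used twice: first it shows that the powers of the operator decay like
$e^{-cnt^2}$, and then, with this decay inserted, it gives their asymptotics on any
bounded interval of frequencies. The vector $f$ enters only through the test function
in $\langle f,G_nv\rangle^z=\|G_nv\|^z\langle f,G_n\cdot v\rangle^z$, an identity also
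used in \cite{XGL}. We integrate over $g_1$ before Fourier inversion, where this
costs only a first-order Taylor expansion.

Several ingredients are classical. Lemma \ref{L:contr} is an oscillation argument of
the kind found in \cite{FK60,Hop63}. The change of measure is Kesten's \cite{Kes73},
and the choice of distance in Lemma \ref{L:mix} follows an idea used in \cite{HM08}.
The equations \eqref{e:poisson} are those of formal Rayleigh--Schr\"odinger
perturbation theory; compare the perturbed test functions of \cite{PSV77}. The first
of them gives the martingale of \cite{GL78}. Lemma \ref{L:away} adapts the usual
argument on equality in the triangle inequality \cite{HH01}, and test functions with
compactly supported Fourier transform are standard in local limit theorems
\cite{Bre68}.

\section{An approximate eigenfunction for the norm cocycle}\label{S:2}

This section and the next serve both theorems, and they do not use \ref{A1} except
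through \ref{A2}. For Theorem \ref{T:E} take $J=\{0\}$ and $\gamma=1$. For Theorem
\ref{T:LD} we may assume that $J$ is an interval. The parameter $s\in J$ is mostly
suppressed from the notation. The positive constants $c,C$, which may change at each
occurrence, and the symbols $O$ and $o$ are uniform in $s\in J$.

\subsection{Preliminary statements}

Let $\epsilon=1/(d\varkappa)$ and $\X=\{x\in\cS:x\ge\epsilon\one\}$. By \ref{A2},
$g\cdot v\in\X$ for every $v\in\cone$. For $x,y\in\X$ we have
$x\le(1+\|x-y\|/\epsilon)y$. Hence, for every nonnegative matrix $G$ and $f\in\cone$,
\begin{equation}\label{e:basic}
\epsilon\|G\|\le\|Gx\|\le\|G\|,\qquad
|\log\langle f,x\rangle-\log\langle f,y\rangle|\le\|x-y\|/\epsilon,
\end{equation}
and also $\mathbf d(x,y)\le2\|x-y\|/\epsilon$. The second bound in \eqref{e:basic}
applies in particular to $\|G_nx\|=\langle G_n^{\rm T}\one,x\rangle$.

Let $\B$ be the Banach algebra of functions $\varphi:\X\to\mathbb C$ with
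\[
\nb\varphi=\|\varphi\|_\infty+[\varphi]<\infty,\qquad
[\varphi]=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{\|x-y\|^\gamma}.
\]
We use $\nb\cdot$ for the operator norm as well. Note that
$\nb\varphi\le C\|\varphi\|_\gamma$.

\begin{lemma}\label{L:contr}
Let $a=1-\varkappa^{-2}$. Almost surely,
$\|G_n\cdot x-G_n\cdot y\|\le2\epsilon^{-2}a^n\|x-y\|$ for all $x,y\in\X$ and $n\ge0$.
\end{lemma}

\begin{proof}
For positive vectors $x,y$, let $I(x,y)$ be the smallest interval containing the
ratios $y_j/x_j$. The ratio $(gy)_i/(gx)_i$ is their average with weights
$w_{ij}=g^{i,j}x_j/(gx)_i$, and $w_{ij}\ge\varkappa^{-2}w_{1j}$ by \ref{A2}. So
$I(gx,gy)$ is a subinterval of $I(x,y)$, at most $a$ times as long. For $x,y\in\X$ it
follows that $I(G_nx,G_ny)$ lies in $[\epsilon,\infty)$ and has length at most
$2a^n\|x-y\|/\epsilon$. It contains $\|G_ny\|/\|G_nx\|$, and dividing by this number
gives $|(G_n\cdot y)_i/(G_n\cdot x)_i-1|\le2\epsilon^{-2}a^n\|x-y\|$. Multiply by
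$(G_n\cdot x)_i$ and sum over $i$.
\end{proof}

\subsection{The Markov operator \texorpdfstring{$Q$}{Q}}

When $s=0$, the quantities $\kappa$, $r$ and $p_n$ below equal $1$, and
\eqref{e:mix} is immediate from Lemma \ref{L:contr}. The work in this subsection is
therefore needed only for Theorem \ref{T:LD}.

By \eqref{e:basic}, $\|G'G\|=\|G\|\,\|G'(G\cdot\one)\|$ lies between
$\epsilon\|G\|\|G'\|$ and $\|G\|\|G'\|$ when $G,G'$ are products of our matrices. Thus
$\log\E\|G_n\|^s$ is additive in $n$ up to an error of at most $|s\log\epsilon|$. By
Fekete's lemma, $\Lambda(s)$ exists for all $s\in I_\mu$, and
\[
\big|\log\E\|G_n\|^s-n\Lambda(s)\big|\le|s\log\epsilon|,\qquad n\ge1 .
\]
As a limit of convex functions, $\Lambda$ is convex, hence continuous on $J$.

Write $\kappa=\kappa(s)$. The functions $u_n(x)=\kappa^{-n}\E\|G_nx\|^s$ on $\X$ satisfy
$c\le u_n\le C$ and $u_n(x)\le e^{C\|x-y\|}u_n(y)$, and so do their Ces\`aro means.
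By the Arzel\`a--Ascoli theorem these means have a uniform limit point $r$, which obeys
the same bounds. Since $P_su_n=\kappa u_{n+1}$, we have $P_sr=\kappa r$. Define
\[
p_n(x)=\frac{\|G_nx\|^s\,r(G_n\cdot x)}{\kappa^n\,r(x)},\qquad
Q\varphi(x)=\E[p_1(x)\varphi(g\cdot x)],\qquad x\in\X .
\]
Then $\E p_n(x)=1$ and $Q^n\varphi(x)=\E[p_n(x)\varphi(G_n\cdot x)]$. By
\eqref{e:basic} and Lemma \ref{L:contr}, there is a nonrandom $C_0\ge1$ such that,
for all $n$,
\begin{equation}\label{e:dist}
|\log p_n(x)-\log p_n(y)|\le C_0\|x-y\|^\gamma .
\end{equation}

\begin{lemma}\label{L:mix}
There are a $Q$-invariant probability $\pi$ on $\X$ and a constant $\rho\in(0,1)$,
the latter independent of $s$, such that
\begin{equation}\label{e:mix}
\nb{Q^n\varphi-\pi(\varphi)}\le C\rho^n\nb\varphi .
\end{equation}
For $s=0$, $\pi$ is the unique stationary law $\nu$. In general,
$\supp\nu\subset\supp\pi$, $\pi(1/r)=1$, and $r(x)$ is jointly continuous in $(s,x)$.
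\end{lemma}

\begin{proof}
Put $\Delta(x,y)=1-\exp(-C_0\|x-y\|^\gamma)$. By \eqref{e:dist},
$\E(p_n(x)-p_n(y))^+\le\Delta(x,y)$. So for real $\varphi$, with
$\osc\varphi=\max\varphi-\min\varphi$, Lemma \ref{L:contr} gives
\[
|Q^n\varphi(x)-Q^n\varphi(y)|\le\Delta(x,y)\osc\varphi+Ca^{\gamma n}[\varphi]\,\|x-y\|^\gamma .
\]
The seminorm $[\varphi]'=\sup_{x\neq y}|\varphi(x)-\varphi(y)|/\Delta(x,y)$ is equivalent
to $[\varphi]$, and $\osc\varphi\le(1-e^{-2C_0})[\varphi]'$. Hence
$[Q^n\varphi]'\le(1-e^{-2C_0}+Ca^{\gamma n})[\varphi]'$. The factor is less than $1$ for
large $n$, and iteration gives $[Q^n\varphi]\le C\rho^n[\varphi]$. The nested intervals
$[\min Q^n\varphi,\max Q^n\varphi]$ therefore shrink to a point $\pi(\varphi)$. The
functional $\pi$ is linear, positive and $Q$-invariant with $\pi(1)=1$, so it is an
invariant probability, and \eqref{e:mix} holds. For $s=0$, any stationary law is
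carried by $\X$, so it equals $\pi$.

Let $\varphi$ be the distance to $\supp\pi$, and let $x\in\supp\pi$. From
$\pi(Q^n\varphi)=0$ we get $Q^n\varphi(x)=0$. As $p_n>0$, this gives
$\E\varphi(G_n\cdot x)=0$, and in the limit $\nu(\varphi)=0$.

Finally, $u_n=rQ^n(1/r)\to r\,\pi(1/r)$ uniformly on $J\times\X$. By the definition of
$r$, this forces $\pi(1/r)=1$. So $r$ is a uniform limit of jointly continuous functions.
\end{proof}

\subsection{The perturbed operator \texorpdfstring{$Q_z$}{Qz}}

Put
\[
q=\int\E[p_1(x)\log\|gx\|]\,\pi(dx),\qquad S_n(x)=\log\|G_nx\|-nq .
\]
For $s=0$ we have $q=\lambda$, and otherwise Lemma \ref{L:Lambda} will show that
$q=\Lambda'(s)$. The operator $Q_z$ and its powers are given by
\[
Q_z^n\varphi(x)=\E\big[p_n(x)e^{zS_n(x)}\varphi(G_n\cdot x)\big].
\]
Here $z$ is imaginary. In the setting of Theorem \ref{T:LD} we also allow small real $z$.

\begin{lemma}\label{L:approx}
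There are real $h_1,h_2,h_3\in\B$ with $\pi(h_k)=0$ and numbers $c_2>0$, $c_3\in\R$,
all bounded uniformly in $s$, such that
\[
H_z=1+zh_1+z^2h_2+z^3h_3,\qquad\psi(z)=c_2z^2+c_3z^3
\]
satisfy, as $z\to0$,
\begin{equation}\label{e:approx}
\nb{Q_zH_z-e^{\psi(z)}H_z}=o(|z|^3).
\end{equation}
Moreover, $\nb{Q_z-Q}=O(|z|)$.
\end{lemma}

\begin{proof}
Let $L=1+|\log\|g\||$ and $W=\max_{s\in J}\|g\|^s$. By \eqref{e:basic} and
\eqref{e:dist}, we have $\nb{p_1}\le CW$, $\nb{S_1}\le CL$ and
$\nb{e^{zS_1}}\le Ce^{|\Re z|L}$ for $|z|\le1$. By Lemma \ref{L:contr},
$x\mapsto\varphi(g\cdot x)$ has norm at most $C\nb\varphi$. Set
$D_k\varphi(x)=\E[p_1(x)S_1(x)^k\varphi(g\cdot x)]/k!$. Taylor's formula for $e^{zS_1}$
in $\B$ and dominated convergence give
\[
\nb{Q_z-Q-zD_1-z^2D_2-z^3D_3}
\le C|z|^3\,\E\big[WL^3\min(1,|z|L)e^{|\Re z|L}\big]=o(|z|^3).
\]

If $u\in\B$ and $\pi(u)=0$, then by \eqref{e:mix} the series $h=\sum_{n\ge0}Q^nu$ solves
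$(I-Q)h=u$, with $\pi(h)=0$ and $\nb h\le C\nb u$. Solve in turn
\begin{equation}\label{e:poisson}
\begin{aligned}
(I-Q)h_1&=D_11,\\
(I-Q)h_2&=D_1h_1+D_21-c_2,\\
(I-Q)h_3&=D_1h_2+D_2h_1+D_31-c_2h_1-c_3 .
\end{aligned}
\end{equation}
The first right-hand side has $\pi$-mean zero by the choice of $q$, and we choose
$c_2$ and $c_3$ so that the other two do. These equations say that the coefficients of
$z$, $z^2$ and $z^3$ in $Q_zH_z-e^{\psi(z)}H_z$ vanish, which proves \eqref{e:approx}.

Let $Z(x)=S_1(x)+h_1(g\cdot x)-h_1(x)$. The first equation reads $\E[p_1(x)Z(x)]=0$.
Hence
\[
\int\E[p_1(x)Z(x)^2]\,\pi(dx)=\pi\big(2D_21+2D_1h_1+Q(h_1^2)-h_1^2\big)=2c_2 .
\]
The integrand is continuous. So if $c_2=0$, then $Z(x)=0$ almost surely for every
$x\in\supp\pi\supset\supp\nu$. This contradicts \ref{A3}, with $t=1$, $\theta=q$ and
$w=e^{ih_1}$.
\end{proof}

\begin{lemma}\label{L:Lambda}
In the setting of Theorem \ref{T:LD}, we have $q=\Lambda'(s)$, $2c_2=\Lambda''(s)$ and
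$\inf_{s\in J}c_2>0$.
\end{lemma}

\begin{proof}
For small real $z$ we have $\frac12\le H_z\le2$, so \eqref{e:approx} gives
\[
e^{\psi(z)-C|z|^3}H_z\le Q_zH_z\le e^{\psi(z)+C|z|^3}H_z .
\]
Since $Q_z$ is positive, these inequalities can be iterated. By \eqref{e:basic},
$Q_z^nH_z$ is within constant factors of $\kappa^{-n}e^{-nqz}\E\|G_n\|^{s+z}$. Taking
$n$th roots, we find
\[
\Lambda(s+z)=\Lambda(s)+q(s)z+c_2(s)z^2+O(|z|^3).
\]
Thus $\Lambda'=q$. The expansion is uniform in a neighbourhood of $J$, because $J$ may
be enlarged. Computing $\Lambda(s+2z)-\Lambda(s)$ from the expansions at $s$ and at
$s+z$ gives $q(s+z)=q(s)+2c_2(s)z+O(z^2)$, so $\Lambda''=2c_2$. Exchanging $s$ and $s+z$
in this relation gives $c_2(s+z)=c_2(s)+O(|z|)$. So $c_2$ is continuous and positive
on $J$.
\end{proof}

\section{Powers of the perturbed operator}\label{S:3}

We now turn Lemma \ref{L:approx} into an estimate for $Q_{it}^n$. Fix $T>0$ and let
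$|t|\le T$. From here on, constants may depend on $T$. We write $\omega(t)$ for a
bounded nonnegative function that tends to $0$ as $t\to0$; it follows the same
conventions as $C$.

By \eqref{e:basic} and \eqref{e:dist},
$|p_n(x)e^{itS_n(x)}-p_n(y)e^{itS_n(y)}|\le Cp_n(x)\|x-y\|^\gamma$. Together with
Lemma \ref{L:contr}, this gives
\begin{equation}\label{e:DF}
|Q_{it}^n\varphi|\le Q^n|\varphi|,\qquad
\nb{Q_{it}^n\varphi}\le C\|\varphi\|_\infty+Ca^{\gamma n}[\varphi].
\end{equation}

\begin{lemma}\label{L:away}
For each $\tau\in(0,T)$ there is $N$ such that $\nb{Q_{it}^N}\le\frac12$ for all $s\in J$
and $\tau\le|t|\le T$.
\end{lemma}

\begin{proof}
Fix $s$, $t\ne0$ and $\varphi\in\B$. The norms $\|Q_{it}^n\varphi\|_\infty$ decrease. We
claim that their limit is $0$. If not, rescale $\varphi$ so that the limit is $1$. By
\eqref{e:DF} and the Arzel\`a--Ascoli theorem, $(Q_{it}^n\varphi)$ has a uniform limit
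point $w_0\in\B$. Each $w_k=Q_{it}^kw_0$ has supremum norm $1$. Since
$1=\|w_{k+n}\|_\infty\le\|Q^n|w_k|\|_\infty\to\pi(|w_k|)$, we have $|w_k|=1$ on
$\supp\pi$.

Let $x\in\supp\pi$. An average of points of the closed unit disc has modulus one only
if these points coincide. Therefore
\begin{equation}\label{e:eq}
e^{itS_n(x)}w_k(G_n\cdot x)=w_{k+n}(x)\quad\text{almost surely.}
\end{equation}
Consequently $u=w_1\overline{w_0}$ satisfies $u(G_n\cdot x)=w_{n+1}(x)\overline{w_n(x)}$
almost surely, so $|Q^nu(x)|=1$. In the limit $|\pi(u)|=1$, so $u$ equals a constant
$e^{i\theta}$ on $\supp\pi$. Now \eqref{e:eq} with $k=0$ and $n=1$ reads
$\|gx\|^{it}w_0(g\cdot x)=e^{i(\theta+tq)}w_0(x)$. As $\supp\nu\subset\supp\pi$, this
contradicts \ref{A3} and proves the claim.

The unit ball of $\B$ is compact in the uniform topology, and
$\|Q_{it}^n\varphi\|_\infty$ is continuous in $(s,t,\varphi)$ for this topology. By
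Dini's theorem, the convergence to $0$ is uniform over $s\in J$, $\tau\le|t|\le T$ and
$\nb\varphi\le1$. For such $\varphi$, \eqref{e:DF} gives
$\nb{Q_{it}^{2n}\varphi}\le C\|Q_{it}^n\varphi\|_\infty+Ca^{\gamma n}$, which is at most
$\frac12$ for large $n$.
\end{proof}

\begin{proposition}\label{P:main}
For $|t|\le T$, $n\ge0$ and $\varphi\in\B$, put
$\varphi^\circ=\varphi-\pi(\varphi)H_{it}$. Then
\begin{equation}\label{e:main}
\nb{Q_{it}^n\varphi-\pi(\varphi)e^{n\psi(it)}H_{it}}
\le|t|\omega(t)e^{-cnt^2}\nb\varphi+C\big(|t|e^{-cnt^2}+\rho^n\big)\nb{\varphi^\circ}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: telescoping.}
Let $V_k=\pi(\varphi)e^{k\psi(it)}H_{it}+Q^k\varphi^\circ$. Then $V_0=\varphi$, and
\begin{gather*}
Q_{it}^n\varphi-V_n=\sum_{k=0}^{n-1}Q_{it}^{n-1-k}(Q_{it}V_k-V_{k+1}),\\
Q_{it}V_k-V_{k+1}=\pi(\varphi)e^{k\psi(it)}\big(Q_{it}H_{it}-e^{\psi(it)}H_{it}\big)
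+(Q_{it}-Q)Q^k\varphi^\circ .
\end{gather*}
We have $\pi(\varphi^\circ)=0$ and $|e^{\psi(it)}|=e^{-c_2t^2}$. By \eqref{e:mix} and
Lemma \ref{L:approx}, whose bounds extend to $|t|\le T$ by \eqref{e:DF}, the left side
of \eqref{e:main} is at most
\begin{equation}\label{e:tel}
C\rho^n\nb{\varphi^\circ}+\sum_{k=0}^{n-1}\nb{Q_{it}^{n-1-k}}
\Big(|t|^3\omega(t)e^{-c_2kt^2}\nb\varphi+C|t|\rho^k\nb{\varphi^\circ}\Big).
\end{equation}

\textit{Step 2: Gaussian decay.}
By \eqref{e:DF}, all powers of $Q_{it}$ have norm at most $C$. Also
$\nb{\varphi^\circ}\le C\nb\varphi$. Inserting these bounds in \eqref{e:tel}, we get
\[
\nb{Q_{it}^n}\le C\big(e^{-c_2nt^2}+\rho^n+n|t|^3+|t|\big).
\]
Take $n=\lceil M/t^2\rceil$. If $M$ is chosen large and then $\tau$ small, the right
side is at most $\frac12$ for $0<|t|\le\tau$. In view of Lemma \ref{L:away}, for every
$0<|t|\le T$ there is thus an integer $1\le n_t\le C/t^2$ with
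$\nb{Q_{it}^{n_t}}\le\frac12$. Hence
$\nb{Q_{it}^n}\le C2^{-\lfloor n/n_t\rfloor}\le Ce^{-cnt^2}$ for all $n$.

\textit{Step 3: conclusion.}
Decrease $c$ so that $c\le\inf_J c_2$ and $\rho e^{cT^2}<1$. By Step 2, the sum in
\eqref{e:tel} is at most
$Ce^{-cnt^2}\big(n|t|^3\omega(t)\nb\varphi+|t|\nb{\varphi^\circ}\big)$. Halving $c$
absorbs the factor $nt^2$.
\end{proof}

\section{Proof of the Edgeworth expansion}

In this section we prove Theorem \ref{T:E}. Thus $s=0$, $\pi=\nu$ and $q=\lambda$.

\smallskip
\textit{Step 1: the constants.}
Let $X_0$ have law $\nu$ and be independent of the matrices. Put $X_n=G_n\cdot X_0$ and
$S_n=S_n(X_0)$. For fixed $n$, iterating \eqref{e:approx} and integrating against $\nu$
gives $\E[e^{itS_n}H_{it}(X_n)]=e^{n\psi(it)}+o(t^3)$. Comparing coefficients,
\begin{gather*}
\tfrac12\E S_n^2+\E[S_nh_1(X_n)]=nc_2,\\
\tfrac16\E S_n^3+\tfrac12\E[S_n^2h_1(X_n)]+\E[S_nh_2(X_n)]=nc_3 .
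\end{gather*}
By the Cauchy--Schwarz inequality, the first identity gives $\E S_n^2=O(n)$ and then
$\sigma^2=2c_2>0$. For fixed $k$, the increment $S_n-S_{n-k}$ has the law of $S_k$, so
\[
\E[S_n^2h_1(X_n)]=\E[S_{n-k}^2\,Q^kh_1(X_{n-k})]+O_k(\sqrt n)=O(n\rho^k)+O_k(\sqrt n).
\]
As $k$ is arbitrary, this term is $o(n)$, and the second identity gives $m_3=6c_3$.

Next, $\E S_n(x)=\sum_{k<n}Q^kD_11(x)\to h_1(x)$ uniformly on $\X$. Conditioning on $g_1$
yields
\begin{equation}\label{e:b}
b(v)=\E[Y_v+h_1(g\cdot v)],\qquad\text{where } Y_v=\log\|gv\|-\lambda .
\end{equation}
So $Y_v$ is integrable for $v\in K'$. By compactness, $K'$ is covered by finitely many
sets $\{v:v\ge v^{(j)}/2\}$ with $v^{(j)}\in K'$. Hence
$\min_jY_{v^{(j)}}-\log2\le Y_v\le\log\|g\|+C$ on $K'$, and
\begin{equation}\label{e:ui}
\E\sup_{v\in K'}|Y_v|<\infty .
\end{equation}

\textit{Step 2: the characteristic function.}
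All estimates below are uniform in $f\in K$, $v\in K'$ and $|t|\le T$. Let
$\varphi_t(x)=\langle f,x\rangle^{it}$. Conditioning on $g_1$,
\[
\chi_n(t):=\E e^{it(\log\langle f,G_nv\rangle-n\lambda)}
=\E\big[e^{itY_v}\,Q_{it}^{n-1}\varphi_t(g\cdot v)\big].
\]
By \eqref{e:basic}, $\varphi_t=1+it\log\langle f,\cdot\rangle+O(t^2)$ in $\B$. Hence
$\nu(\varphi_t)=1+it\,d(f)+O(t^2)$ and $\nb{\varphi_t^\circ}\le C|t|$. Write
$R_n(t)=|t|\big(\omega(t)e^{-cnt^2}+\rho^n\big)$. Since $e^{-\psi(it)}=1+O(t^2)$,
Proposition \ref{P:main} gives, uniformly on $\X$,
\[
Q_{it}^{n-1}\varphi_t=e^{n\psi(it)}\big(1+ith_1+it\,d(f)\big)+O(R_n(t)).
\]
By \eqref{e:ui} and dominated convergence, $\E|e^{itY_v}-1-itY_v|\le|t|\omega(t)$. With
$\beta=b(v)+d(f)$, which is bounded, \eqref{e:b} now gives
$\chi_n(t)=e^{n\psi(it)}(1+it\beta)+O(R_n(t))$. Expanding the unimodular factor
$e^{nc_3(it)^3}$ to first order, we obtain
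\begin{equation}\label{e:chi}
\chi_n(t)=e^{-n\sigma^2t^2/2}\Big(1+it\beta+\frac{nm_3}6(it)^3\Big)+O(R_n(t)),
\end{equation}
because the discarded terms are
$O\big((nt^4+n^2t^6)e^{-n\sigma^2t^2/2}\big)=O(t^2e^{-cnt^2})$.

\smallskip
\textit{Step 3: smoothing.}
We use Esseen's inequality \cite[Chapter V, Theorem 2]{Pet75} in the following form.
Let $F$ be a distribution function, and let $\Psi$ be differentiable and of bounded
variation, with $\Psi(-\infty)=0$ and $\Psi(\infty)=1$. If $\chi$ and $\tilde\chi$ are
their Fourier--Stieltjes transforms, then for every $T>0$, with an absolute
constant $C_1$,
\[
\sup|F-\Psi|\le\frac1\pi\int_{-T}^T\frac{|\chi(t)-\tilde\chi(t)|}{|t|}\,dt
+\frac{C_1}T\sup|\Psi'| .
\]
Let $F_n$ be the distribution function of $\log\langle f,G_nv\rangle-n\lambda$. Define
$\Psi_n$ by letting $\Psi_n(\sigma\sqrt n\,y)$ be the sum of the three explicit terms on
the right of \eqref{e:edge}. Since $(1-y^2)\phi=-\phi''$, the transform of $\Psi_n$ is
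the main term of \eqref{e:chi}. Also $\sup|\Psi_n'|\le C_2/\sqrt n$, with $C_2$
independent of $T$. Therefore
\[
\sqrt n\,\sup|F_n-\Psi_n|
\le C\sqrt n\int_{-T}^T\big(\omega(t)e^{-cnt^2}+\rho^n\big)\,dt+\frac{C_1C_2}T .
\]
The first term tends to $0$, by the substitution $t\mapsto t/\sqrt n$ and dominated
convergence. As $T$ is arbitrary, \eqref{e:edge} follows. \qed

\section{Proof of the upper and lower large deviations}

In this section we prove Theorem \ref{T:LD}, for both signs of $s$ at once. By
linearity we may assume that $\varphi\ge0$ and $\|\varphi\|_\gamma\le1$.

\smallskip
\textit{Step 1: the eigenfunction and the eigenmeasure.}
For $v$ in a compact subset of $\cone$ and $s'$ near $J$, we have
$\|gv\|^{s'}\le C\|g\|^{s'}$. This is clear for $s'>0$. For $s'<0$ it follows from
$\|gv\|\ge\epsilon\|g\|\|v\|$, which is the only place where \ref{A1} is needed instead
of \ref{A2}. Taking $s'=s\pm\delta$ with $\delta$ small, we get
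\begin{equation}\label{e:dom}
\E\big[\|gv\|^s(1+|\log\|gv\||)\big]\le C .
\end{equation}
The formula $r(v)=\kappa^{-1}\E[\|gv\|^sr(g\cdot v)]$ thus extends $r$ to a positive
continuous function on $\cone$, homogeneous of degree $s$. For continuous $u$,
Lemma \ref{L:mix} and uniform approximation give
\[
\kappa^{-n}P_s^nu(v)=\kappa^{-1}\E\big[\|gv\|^sr(g\cdot v)\,Q^{n-1}(u/r)(g\cdot v)\big]
\longrightarrow r(v)\,\pi(u/r)
\]
uniformly on $\cS$. Hence the continuous eigenfunctions of $P_s$ for $\kappa$ are exactly
the multiples of $r$, and $\nu_s(u)=\pi(u/r)$ is the unique probability eigenmeasure.
Since \eqref{e:ld} does not depend on the normalization of $r_s$, we take $r_s=r$. Then
$\nu_s(r_s)=1$.

\smallskip
\textit{Step 2: a local limit theorem.}
Put $Z_n=\log\langle f,G_nv\rangle-nq$ and
$\varphi_t=\varphi\,\langle f,\cdot\rangle^{s+it}/r$. Conditioning on $g_1$,
\begin{align*}
\chi_n(t)&:=\kappa^{-n}\E\big[\varphi(G_n\cdot v)\langle f,G_nv\rangle^se^{itZ_n}\big]\\
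&\phantom{:}=\kappa^{-1}\E\big[\|gv\|^sr(g\cdot v)\,e^{it(\log\|gv\|-q)}\,
Q_{it}^{n-1}\varphi_t(g\cdot v)\big].
\end{align*}
For $|t|\le T$ we have $\nb{\varphi_t}\le C$ and $\pi(\varphi_t)=\pi(\varphi_0)+O(|t|)$.
By Lemma \ref{L:Lambda},
$e^{(n-1)\psi(it)}=e^{-n\sigma_s^2t^2/2}+O(|t|e^{-cnt^2})$. So Proposition \ref{P:main}
and \eqref{e:dom} give
\begin{equation}\label{e:chi2}
\chi_n(t)=A\,e^{-n\sigma_s^2t^2/2}+O\big(|t|e^{-cnt^2}+\rho^n\big),
\end{equation}
where $A=r(v)\pi(\varphi_0)=r_s(v)\int\varphi(x)\langle f,x\rangle^s\nu_s(dx)$ is bounded.

For bounded measurable $U:\R\to\R$, define the positive functional
\[
M_n(U)=|s|\sigma_s\sqrt{2\pi n}\;\kappa^{-n}\,
\E\big[\varphi(G_n\cdot v)\langle f,G_nv\rangle^s\,U(sZ_n)\big].
\]
Suppose that $U$ is continuous and integrable, and that
$\widehat U(t)=\int U(y)e^{-ity}dy$ has compact support. By Fourier inversion and
\eqref{e:chi2},
\begin{equation}\label{e:llt}
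M_n(U)=|s|\sigma_s\sqrt{\frac n{2\pi}}\int\widehat U(t)\chi_n(st)\,dt=A\int U(y)\,dy+o(1).
\end{equation}
Indeed, the Gaussian term is an approximate identity at $t=0$, and the error term
contributes $O(n^{-1/2})$. The convergence is uniform in $s,f,v,\varphi$, because $|s|$
and $\sigma_s$ are bounded away from $0$ and $\infty$ on $J$.

\smallskip
\textit{Step 3: the tail.}
Let $U_0(y)=e^{-y}\Theta(y)$, where $\Theta$ is the indicator of $[0,\infty)$. By
convexity $\Lambda^*(q)=sq-\Lambda(s)$, so
\[
M_n(U_0)=|s|\sigma_s\sqrt{2\pi n}\;e^{n\Lambda^*(q)}\,\E[\varphi(G_n\cdot v);\ sZ_n\ge0].
\]
Thus \eqref{e:ld} is the assertion that $M_n(U_0)=A+o(1)$. Since $M_n$ is positive, it
suffices to find functions $U_-\le U_0\le U_+$ to which \eqref{e:llt} applies and whose
integrals are arbitrarily close to $1$.

Let $k$ be the probability density proportional to $(\sin y/y)^4$, and let
\[
\ell(y)=\frac{\sin^2y}{y^2}+\frac{\sin^2(y+1)}{(y+1)^2}\ge\frac c{1+y^2}.
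\]
Both have compactly supported Fourier transforms, and
$|\Theta-\Theta*k|(y)\le\int_{|y|}^\infty k\le C_3\ell(y)$ with an absolute constant
$C_3$. For $\eta>0$ put $k_\eta(y)=k(y/\eta)/\eta$ and $\ell_\eta(y)=\ell(y/\eta)$, so
that $|\Theta-\Theta*k_\eta|\le C_3\ell_\eta$. Now $U_0=\Theta*\zeta$, where the signed
measure $\zeta=\delta_0-U_0(y)\,dy$ has total variation $2$. Hence the functions
\[
U_\pm=U_0*k_\eta\pm C_3\,|\zeta|*\ell_\eta
\]
satisfy $U_-\le U_0\le U_+$. They are continuous and integrable, their Fourier transforms
have compact support, and $\int U_\pm=1\pm2C_3\eta\int\ell$. Letting $n\to\infty$ and then
$\eta\to0$ proves Theorem \ref{T:LD}. \qed

\end{document}
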